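\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\jt}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dq}{\dot\Delta_q}

\begin{document}
\begin{center}
{\large\bf Decay of derivatives of every order and sharp high-frequency decay\\
for dissipative hyperbolic systems in critical Besov spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider hyperbolic balance laws in $\R^n$ with a dissipative entropy and the Shizuta--Kawashima condition, for small data in $B^{n/2+1}_{2,1}$ whose low frequencies lie in $\dot B^{-s}_{2,\infty}$. Xu and Kawashima proved the decay rate $t^{-(s+\ell)/2}$ for derivatives of order $\ell\le n/2$. We remove the restriction on $\ell$ without assuming more regularity. The solution is the sum of a smooth part, which has this rate for every $\ell\ge0$, and a remainder of size $e^{-\gamma t+o(t)}$ in the critical space. For analytic nonlinearities, the frequencies above a fixed $\lambda>0$, for which only algebraic rates were known, decay at least like
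$\exp\big(-(1-o(1))\lambda\sqrt{\mu(2s+n-2)\,t\log t}\,\big)$ when $2s+n>2$. The constants $\gamma$ and $\mu$ are read off from the linearized system. Examples show that both exponents are optimal in every dimension, and that neither analyticity nor the condition $2s+n\ge2$ can be dropped.
\end{abstract}

\section{Introduction}
We study the $N$-component system of balance laws
\begin{equation}\label{sys}
U_t+\sum_{j=1}^nF^j(U)_{x_j}=G(U),\qquad U(0,x)=U_0(x),\quad x\in\R^n\ (n\ge1),
\end{equation}
near a constant state $\bar U$ with $G(\bar U)=0$. The maps $F^j$ and $G$ are smooth on an open convex set $\mathcal O\subset\R^N$. In relaxation models and in damped gas dynamics, the source acts on only some of the components. Small smooth solutions are nevertheless global if the system has a dissipative entropy and satisfies the Shizuta--Kawashima ([SK]) condition \cite{SK}. This was proved in Sobolev spaces by \textsc{Hanouzet} and \textsc{Natalini} \cite{HN}, \textsc{Yong} \cite{Y}, and \textsc{Kawashima} and \textsc{Yong} \cite{KY,KY2}. \textsc{Xu} and \textsc{Kawashima} \cite{XK1} reached the critical space $B^{\sigma_c}_{2,1}$, where $\sigma_c:=n/2+1$.

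For the linearized system, \textsc{Umeda}, \textsc{Kawashima} and \textsc{Shizuta} \cite{UKS} showed that the Fourier mode $\xi$ is damped at a rate at least $c|\xi|^2/(1+|\xi|^2)$. A linear solution is therefore the sum of a part whose derivatives of all orders decay like those of a heat flow, and a rough part which decays exponentially. \textsc{Bianchini}, \textsc{Hanouzet} and \textsc{Natalini} \cite{BHN} described this splitting in detail and obtained nonlinear decay rates in Sobolev spaces; see also \cite{KY2}.

At critical regularity the basic result is \cite[Theorem 2.4]{XK2}. It states that if $n\ge3$, $0<s\le n/2$, and $U_0-\bar U$ is small in $B^{\sigma_c}_{2,1}\cap\dot B^{-s}_{2,\infty}$, then
\begin{equation}\label{old}
\|\Lambda^\ell(U-\bar U)(t)\|_{L^2}\lesssim(1+t)^{-\frac{s+\ell}2}\qquad(0\le\ell\le\sigma_c-1),
\end{equation}
and the dissipative components gain a factor $(1+t)^{-1/2}$ for $\ell\le\sigma_c-2$. The same bounds hold in certain Besov norms. Low dimensions were treated in \cite{XK3}. \textsc{Crin-Barat} and \textsc{Danchin} \cite{CD,CD2} weakened the smallness assumption by using hybrid spaces. \textsc{Shou}, \textsc{Xu} and \textsc{Zhang} \cite{SXZ} characterized the data which give upper and two-sided algebraic bounds, in an $L^p$ framework.

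As far as we know, all these nonlinear results share two limitations. The order $\ell$ is bounded in terms of the regularity of the data, and the high frequencies are only shown to decay algebraically. For example, the rate for the high frequencies in \cite[Theorem 2.2]{CD} is $t^{-(s+n/2-1)}$. Since \eqref{sys} has no smoothing effect, the best one can ask is that the linear splitting persist. This is not obvious, because the quasilinear terms lose a derivative and continually transfer energy from low to high frequencies.

We prove that the splitting does persist, at critical regularity and with the linear exponential rate. We also determine the largest possible transfer to high frequencies. It decays faster than every power of $t$, and for smooth nonlinearities nothing more is true. For analytic nonlinearities it has size $\exp(-c\sqrt{t\log t})$ when $2s+n>2$, and we find the best constant $c$.

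Section \ref{s2} contains the hypotheses and the main results. Section \ref{s3} gives nonlinear estimates in weighted Besov spaces, and Section \ref{s4} the frequency-localized energy estimates. The decay theorems are proved in Section \ref{s5} and their optimality in Section \ref{s6}. Section \ref{s7} treats the damped Euler equations.

\section{Structural conditions and main results}\label{s2}
\subsection{Entropy and normal form}
Let $\mathcal M=\{y\in\R^N:(y,G(U))=0\text{ for all }U\in\mathcal O\}$. We assume $\mathcal M\ne\{0\}$ and write $\mathcal P$ for the orthogonal projection onto $\mathcal M$.

\begin{defn}[\cite{KY}]\label{ent}
A smooth function $\eta$ on $\mathcal O$ is an \emph{entropy} if
\begin{itemize}
\item[(a)] $D^2\eta$ is positive definite and each $DF^j(D^2\eta)^{-1}$ is symmetric;
\item[(b)] $G(U)=0$ exactly when $D\eta(U)^\top\in\mathcal M$;
\item[(c)] at such points $DG(D^2\eta)^{-1}$ is symmetric and nonpositive, with kernel $\mathcal M$.
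\end{itemize}
\end{defn}

Put $H=D^2\eta(\bar U)$ and $u=H^{1/2}(U-\bar U)$. Then \eqref{sys} becomes
\begin{equation}\label{N}
u_t+\sum_jA^j\partial_ju+Lu=-\sum_j\partial_jf^j(u)+g(u),\qquad f^j(u),\,g(u)=O(|u|^2),
\end{equation}
with $A^j=H^{1/2}DF^j(\bar U)H^{-1/2}$ and $L=-H^{1/2}DG(\bar U)H^{-1/2}$. Let $P$ be the orthogonal projection onto $\ker L=H^{-1/2}\mathcal M$, and let $Q=I-P$. Our a priori estimates use only the following consequences of Definition \ref{ent}.
\begin{itemize}
\item[(H1)] The matrices $A^j$ and $L$ are symmetric, $L\ge0$, and $Pg=0$.
\item[(H2)] There is a smooth symmetric matrix $S(u)$ with $S(0)=I$ such that each $S(u)(A^j+Df^j(u))$ is symmetric.
\end{itemize}
In (H2) one takes $S=H^{-1/2}D^2\eta(U)H^{-1/2}$.

We call a smooth function $\Theta(u)$ a \emph{dissipative quantity} if $\Theta(0)=0$ and $D\Theta(0)P=0$. Examples are $Qu$, $G(U)$, and the component $(I-\mathcal P)D\eta(U)^\top$ of the normal form used in \cite{KY2,XK2}. When the equilibria lie in $\bar U+\mathcal M$, so is $(I-\mathcal P)(U-\bar U)$.

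\subsection{The [SK] condition and two constants}
Write $A(\xi)=\sum_jA^j\xi_j$. The [SK] condition says that for $\omega\in\mathbb S^{n-1}$ no eigenvector of $A(\omega)$ lies in $\ker L$. Define
\begin{align*}
\gamma&=\min\big\{(Ly,y):\ |y|=1,\ y\text{ is an eigenvector of some }A(\omega)\big\},\\
\mu&=\min\big\{(L^{-1}QA(\omega)y,QA(\omega)y):\ |y|=1,\ y\in\ker L\text{ is an eigenvector of }PA(\omega)P\big\},
\end{align*}
where $\omega$ ranges over $\mathbb S^{n-1}$ and $L^{-1}$ acts on the range of $Q$. Both minima are taken over compact sets, and [SK] makes them positive. The number $\gamma$ is the smallest damping rate along characteristics, and $\mu$ is the smallest Chapman--Enskog diffusivity.

\subsection{Main results}
We write $\jt t=1+t$ and $\Lambda=|D|$. The operators $\chi_{<\lambda}$ and $\chi_{\ge\lambda}$ are the Fourier projections onto $\{|\xi|<\lambda\}$ and $\{|\xi|\ge\lambda\}$. We set
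\[
\|w\|_0=\|w\|_{L^2},\qquad\|w\|_\sigma=\|w\|_{\dot B^\sigma_{2,1}}\ (\sigma>0),\qquad\|w\|_\X=\|w\|_{n/2}+\|w\|_{\sigma_c}.
\]
From now on \eqref{sys} has an entropy and satisfies [SK]. We use the following existence theorem.

\begin{thm}[\cite{XK1}]\label{exist}
Let $u_0\in B^{\sigma_c}_{2,1}$, with $U_0$ taking values in a compact convex subset of $\mathcal O$. There is a unique maximal classical solution, and $u\in C([0,T^*);B^{\sigma_c}_{2,1})$. If $U$ stays in such a subset and $\nabla U$ stays bounded, then $T^*=\infty$. This is the case when $\|u_0\|_{B^{\sigma_c}_{2,1}}$ is small.
\end{thm}

Our hypotheses on the data are
\begin{gather}
0<s\le \tfrac n2+1,\qquad 2s+n\ge2,\label{range}\\
\|u_0\|_{\dot B^{n/2-1}_{2,\infty}}+\|u_0\|_{\sigma_c}\le\delta_0,\qquad
E_0:=\|u_0\|_{B^{\sigma_c}_{2,1}}+\|Pu_0\|_{\dot B^{-s}_{2,\infty}}+\|u_0\|_{\dot B^{1-s}_{2,\infty}}<\infty.\label{data}
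\end{gather}
The second condition in \eqref{range} is a restriction only when $n=1$. Smallness in $B^{\sigma_c}_{2,1}\cap\dot B^{-s}_{2,\infty}$ implies \eqref{data}, but $E_0$ need not be small. The constants $C$ in the theorems depend on the system, on $s$, on an upper bound for $E_0$, and on the indicated parameters.

\begin{thm}\label{main}
There is $\delta_0>0$ such that, under \eqref{range}--\eqref{data}, the solution is global and has a decomposition $u=u^\flat+u^\sharp$ with the following properties. For every $\ell\ge0$, every dissipative quantity $\Theta$ and every $\gamma'<\gamma$,
\begin{align}
\|u^\flat(t)\|_\ell&\le C_\ell E_0\jt t^{-\frac{s+\ell}2},\label{m1}\\
\|\Theta(u^\flat(t))\|_\ell&\le C_{\ell,\Theta}E_0\jt t^{-\frac{s+\ell+1}2},\label{m2}\\
\|u^\sharp(t)\|_{B^{\sigma_c}_{2,1}}&\le C_{\gamma'}E_0e^{-\gamma't}.\label{m3}
\end{align}
\end{thm}

\begin{cor}\label{cor}
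For $0\le\ell\le\sigma_c$, and for all $\lambda,k>0$,
\[
\|u(t)\|_\ell+\jt t^{1/2}\|\Theta(u(t))\|_\ell\le CE_0\jt t^{-\frac{s+\ell}2},\qquad
\|\chi_{\ge\lambda}u(t)\|_{B^{\sigma_c}_{2,1}}\le C_{\lambda,k}E_0\jt t^{-k}.
\]
\end{cor}

\begin{rem}
Since $\|\Lambda^\ell w\|_{B^{\sigma-\ell}_{2,1}}\lesssim\|w\|_\ell+\|w\|_\sigma$ for $0\le\ell<\sigma$, the corollary recovers the Besov estimates of \cite{XK2}. It extends them to the top order $\sigma_c$, also for the dissipative components. The embeddings $L^p\hookrightarrow\dot B^{-n(1/p-1/2)}_{2,\infty}$ and $\dot B^{n(1/2-1/q)}_{2,1}\hookrightarrow L^q$ then give the $L^p$--$L^q$ rates of \cite{XK2} for all derivatives of $u^\flat$.
\end{rem}

For analytic nonlinearities the smoothing can be measured exactly. Put
\[
\beta=\frac{2s+n-2}4,\qquad r_*(t)=\sqrt{\mu(2s+n-2)\,t\log t}=\sqrt{4\mu\beta\,t\log t}.
\]

\begin{thm}\label{ana}
In the setting of Theorem \ref{main}, let $F^j$ and $G$ be real analytic near $\bar U$, and let $t\ge1$.

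{\rm(i)} If $\beta>0$, then for $0<\eps<1$ and $0\le r\le(1-\eps)r_*(t)$,
\begin{equation}\label{a1}
\big\|e^{\min\{r\Lambda,\,(1-\eps)\gamma t\}}u(t)\big\|_\X\le C_\eps E_0\,t^{-\frac s2-\frac n4}\exp\Big(\frac{r^2}{4(1-\eps)\mu t}\Big).
\end{equation}
In particular, uniformly in $\lambda>0$,
\begin{equation}\label{a2}
\|\chi_{\ge\lambda}u(t)\|_\X\le C_\eps E_0\exp\big(-(1-\eps)\min\{\lambda r_*(t),\,\gamma t\}\big).
\end{equation}

{\rm(ii)} If $\beta=0$, that is $n=1$ and $s=\frac12$, then $\|e^{c\min\{\sqrt t\Lambda,\,t\}}u(t)\|_\X\le CE_0t^{-1/2}$ for some $c>0$.
\end{thm}

\begin{rem}
In case (i) one may take $u^\flat=\chi_{<\gamma t/r_*(t)}u$ for large $t$. By \eqref{a1}, this function is $O(t^{-1/2})$ on the complex strip $|\mathrm{Im}\,x|\le(1-\eps)r_*(t)$. The choice $r=\sqrt t$ gives $\|u^\flat\|_{n/2+k}\le C^{k+1}k!\,E_0\,t^{-(s+n/2+k)/2}$ for all $k\in\mathbb N$.
\end{rem}

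The last theorem shows that these results cannot be improved in the class considered. Each system in it has an entropy and satisfies [SK]. In (i)--(iii), $n$ and $s$ are arbitrary subject to \eqref{range}, and $E_0$ can be taken as small as we wish.

\begin{thm}\label{opt}
{\rm(i)} For every linear system there are data for which no decomposition satisfies both \eqref{m1} for all $\ell$ and \eqref{m3} for some $\gamma'>\gamma$.

{\rm(ii)} For every $\lambda>0$ there are a system with quadratic nonlinearity and data such that
\[
\limsup_{t\to\infty}\frac{\log\|\chi_{\ge\lambda}u(t)\|_{L^2}}{\lambda r_*(t)}=-1\quad\text{if }\beta>0,\qquad
\limsup_{t\to\infty}\frac{\log\|\chi_{\ge\lambda}u(t)\|_{L^2}}{\sqrt t}>-\infty\quad\text{if }\beta=0.
\]

{\rm(iii)} Let $\vartheta(t)>0$ decay faster than every power of $t$. There are a system with $C^\infty$ nonlinearity and data such that $\limsup_{t\to\infty}\|\chi_{\ge1}u(t)\|_{L^2}/\vartheta(t)=\infty$.

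{\rm(iv)} Let $n=1$ and $0<s<\frac12$. There are a system with quadratic nonlinearity and data, arbitrarily small in $B^{\sigma_c}_{2,1}\cap\dot B^{-s}_{2,\infty}$, for which $\|u(t)\|_{\sigma_c}$ is not $O(t^{-(s+\sigma_c)/2})$.
\end{thm}

Particular systems may decay faster than these examples. We do not determine the true rates in the range of (iv), and we do not treat $L^p$-based spaces.

\begin{rem}
The proofs rest on exponential Fourier weights $e^{\tau\psi(\Lambda)}$ whose exponent is \emph{truncated below the damping rate}, $\psi\le\gamma'$. The damping absorbs the growth of such a weight at high frequencies, and the diffusion does so at low frequencies. Its commutator with the quasilinear terms loses no derivative and costs only a factor $\tau$. This is affordable as long as the weighted gradient is small compared with $1/\tau$, and that condition produces $r_*$.

Several ideas come from parabolic theory. Gevrey weights go back to \textsc{Foias} and \textsc{Temam} \cite{FT}, and \textsc{Oliver} and \textsc{Titi} \cite{OT} used them for the decay of higher derivatives. \textsc{Herbst} and \textsc{Skibsted} \cite{HS} found the analyticity radius $\sqrt{(2s+1)t\log t}$ for the three-dimensional Navier--Stokes equations, together with an optimal Burgers example. We follow them in restarting the solution at a time proportional to $t$. Exponents linear in time appear in \cite{CGZ}, and Gevrey commutator estimates for transport terms in \cite{LO}. A splitting into a smooth part and an exponentially small part is known for the homogeneous Boltzmann equation \cite{MV}.
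\end{rem}

\noindent\textbf{Notation.} We normalize the Fourier transform so that $\widehat{vw}=\hat v*\hat w$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Littlewood--Paley theory with truncated weights}\label{s3}
Let $\dq=\varphi(2^{-q}D)$, $q\in\mathbb Z$, be the usual dyadic blocks, with $\varphi$ supported in $\{\frac34\le|\xi|\le\frac83\}$. The norm of $\dot B^\sigma_{2,r}$ is the $\ell^r$ norm of $2^{q\sigma}\|\dq w\|_{L^2}$, and $B^{\sigma_c}_{2,1}=L^2\cap\dot B^{\sigma_c}_{2,1}$; see \cite{BCD}. Let $\X$ be the space of $w$ with $\hat w\in L^1$ and $\|w\|_\X<\infty$. All these norms are monotone functions of $|\hat w|$. We use the standard interpolation inequalities and the bounds
\begin{equation}\label{basic}
\|\hat w\|_{L^1}\le C\|w\|_{n/2},\qquad\||\xi|\hat w\|_{L^1}\le C\|w\|_{\sigma_c},\qquad
\sum_q2^{q\sigma}\|\chi_{\ge2^{q-2}}w\|_{L^2}\le C\|w\|_\sigma\quad(\sigma>0).
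\end{equation}

An \emph{exponent} is a bounded, concave, nondecreasing function $\phi$ on $[0,\infty)$ with $\phi(0)=0$. By concavity,
\[
\Gamma(\phi):=\operatorname*{ess\,sup}_{\rho>0}\rho\phi'(\rho)\le\sup\phi .
\]
The associated weight $m(\xi)=e^{\phi(|\xi|)}$ satisfies
\[
m(\zeta+\xi')\le m(\zeta)m(\xi'),\qquad|\xi||\nabla m(\xi)|\le\Gamma(\phi)m(\xi),\qquad m(2\xi)\le2^{\Gamma(\phi)}m(\xi).
\]
We abbreviate $m(D)w$ to $mw$.

\begin{lem}\label{prod}
Let $a,w\in\X$. With constants independent of $\phi$,
\begin{gather}
\|m(aw)\|_\sigma\le C\big(\|m\hat a\|_{L^1}\|mw\|_\sigma+\|m\hat w\|_{L^1}\|ma\|_\sigma\big)\qquad(\sigma>0),\label{p1}\\
\sum_q2^{q\sigma_c}\|[\dq m,a]\partial_jw\|_{L^2}\le C(1+\Gamma(\phi))\|ma\|_{\sigma_c}\|mw\|_{\sigma_c}.\label{p2}
\end{gather}
For $\sigma=0$, \eqref{p1} holds without its last term.
\end{lem}

\begin{proof}
If $\xi=\zeta+\xi'$ lies in the support of $\varphi(2^{-q}\cdot)$, then $\max\{|\zeta|,|\xi'|\}\ge2^{q-2}$. So \eqref{p1} follows from the submultiplicativity of $m$, Young's inequality and \eqref{basic}. The case $\sigma=0$ needs only Young's inequality.

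For \eqref{p2}, let $m_q=\varphi(2^{-q}\cdot)m$. The Fourier transform of the commutator at $\xi$ is bounded by
\[
\int|m_q(\xi)-m_q(\xi')|\,|\xi'|\,|\hat a(\zeta)|\,|\hat w(\xi')|\,d\xi',\qquad\zeta=\xi-\xi'.
\]
If $|\zeta|\le|\xi'|/2$, the mean value theorem gives
\[
|m_q(\xi)-m_q(\xi')||\xi'|\le C(1+\Gamma(\phi))\,|\zeta|\,m(\zeta)m(\xi')\,\mathbf 1_{|\xi'|\ge2^{q-2}}.
\]
If $|\zeta|>|\xi'|/2$, then $|\xi|\le3|\zeta|$, and the same quantity is at most $C|\xi'|m(\zeta)m(\xi')\mathbf 1_{|\zeta|\ge2^{q-2}}$. In each case we apply Young's inequality with the factor carrying the indicator function in $L^2$, and then sum using \eqref{basic}.
\end{proof}

\begin{lem}\label{comp}
Let $h$ be smooth with $h(0)=0$, and let $\sigma>0$. Then
\begin{equation}\label{c1}
\|mh(w)\|_\sigma\le C\|mw\|_\sigma
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $\Gamma(\phi)\le k$ and $\|mw\|_{n/2}\le1$, with $C=C(h,\sigma,k)$;
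\item[(b)] $h$ is analytic near $0$ and $\|mw\|_{n/2}\le c(h,\sigma)$, with $C=C(h,\sigma)$.
\end{itemize}
If $h(w)=O(|w|^2)$, then in both cases, and also for $\sigma=0$,
\begin{equation}\label{c2}
\|mh(w)\|_\sigma\le C\|mw\|_{n/2}\|mw\|_\sigma.
\end{equation}
\end{lem}

\begin{proof}
(a) Fix an integer $d>\sigma+k+n/2$, and let $w_1=\chi_{<2^q}w$. The functions $w$ and $w_1$ are bounded by $\|\hat w\|_{L^1}\le C$. Moser's inequality gives $\|\nabla^dh(w_1)\|_{L^2}\le C\|\nabla^dw_1\|_{L^2}$, and $h$ is locally Lipschitz. Hence
\[
\|\dq h(w)\|_{L^2}\le C2^{-qd}\|\nabla^dw_1\|_{L^2}+C\|w-w_1\|_{L^2}\le C\sum_{q'}\min\{2^{(q'-q)d},1\}\|\dot\Delta_{q'}w\|_{L^2}.
\]
The ratio of $2^{q\sigma}e^{\phi(2^q)}$ to $2^{q'\sigma}e^{\phi(2^{q'})}$ is at most $2^{(q-q')(\sigma+k)}$ if $q\ge q'$, and at most $2^{(q-q')\sigma}$ otherwise. Summation gives \eqref{c1}.

(b) The norm $\|m\hat w\|_{L^1}$ is submultiplicative. By \eqref{p1}, a monomial of degree $d$ in $w$ therefore has weighted norm at most $C^d\|mw\|_{n/2}^{d-1}\|mw\|_\sigma$. It remains to sum the Taylor series of $h$.

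For \eqref{c2}, write $h(w)=\sum_ih_i(w)w_i$ with $h_i(0)=0$, and combine \eqref{c1} with \eqref{p1}.
\end{proof}

\section{The frequency-localized energy estimates}\label{s4}
\subsection{The linearized system}
We first construct compensating matrices of the type introduced in \cite{SK}, keeping track of the best constant.

\begin{lem}\label{K}
Let $X(\omega)$ and $Y(\omega)$ be real symmetric matrices, continuous on $\mathbb S^{n-1}$. Suppose that $(Y(\omega)y,y)>\theta$ for every $\omega$ and every unit eigenvector $y$ of $X(\omega)$. Then there is a continuous real skew-symmetric $K(\omega)$ with $Y+\frac12(KX-XK)\ge\theta I$.
\end{lem}

\begin{proof}
Fix $\omega$, and let $\Pi_a$ be the eigenprojection of $X(\omega)$ for the eigenvalue $a$. The matrix $K=\sum_{a\ne b}\frac2{a-b}\Pi_aY\Pi_b$ is skew-symmetric, and $Y+\frac12(KX-XK)=\sum_a\Pi_aY\Pi_a>\theta I$. The same $K$ works in a neighbourhood of $\omega$. The inequality is affine in $K$, so a partition of unity completes the proof.
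\end{proof}

Let $\Phi(\xi)=iA(\xi)+L$.

\begin{lem}\label{semi}
Let $0<\mu'<\mu$ and $R>0$. For $|\xi|\le R$ and $t\ge0$,
\[
|e^{-t\Phi(\xi)}|\le C\big(e^{-\mu'|\xi|^2t}+e^{-ct}\big),\qquad|e^{-t\Phi(\xi)}Q|\le C\big(|\xi|e^{-\mu'|\xi|^2t}+e^{-ct}\big).
\]
\end{lem}

\begin{proof}
By [SK], $\Phi(\xi)$ has its spectrum in $\{\mathrm{Re}\,z>0\}$ when $\xi\ne0$. By compactness it suffices to consider small $\xi=|\xi|\omega$. Let $\Pi(\xi)$ be the spectral projection for the eigenvalues near $0$. It is analytic, $\Pi(0)=P$, and $|e^{-t\Phi}(I-\Pi)|\le Ce^{-ct}$. Since $\Pi Q=O(|\xi|)$, we only need to prove $|e^{-t\Phi}\Pi|\le Ce^{-\mu'|\xi|^2t}$.

The range of $\Pi$ is the graph of an analytic map $Z(\xi):\ker L\to\operatorname{ran}Q$ with $Z(0)=0$. Invariance of the graph gives $Z=-iL^{-1}QA(\xi)P+O(|\xi|^2)$. On the graph, in the coordinate $y\in\ker L$, $\Phi$ therefore acts as
\begin{equation}\label{slow}
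\Phi_1=iPA(\xi)(P+Z)=i|\xi|X+|\xi|^2Y+O(|\xi|^3),
\end{equation}
where $X=PA(\omega)P$ and $Y=PA(\omega)L^{-1}QA(\omega)P$. Take $K$ from Lemma \ref{K} with $\mu'<\theta<\mu$, and let $J=I-i|\xi|K$, which is Hermitian. The Hermitian part of $J\Phi_1$ is $|\xi|^2(Y+\frac12(KX-XK))+O(|\xi|^3)$. For small $\xi$ this is at least $\mu'|\xi|^2J$. So $(Jy,y)$ decays at the rate $2\mu'|\xi|^2$ along $y'=-\Phi_1y$.
\end{proof}

\subsection{The weighted nonlinear system}
Fix $0<\gamma'<\gamma$, $0<\mu'<\mu$ and $k\ge0$. Let $u\in C([0,T];\X)$ solve \eqref{N}, and let $\psi\le\gamma'$ be an exponent. We assume that
\begin{equation}\label{alt}
\text{either }\Gamma(T\psi)\le k,\qquad\text{or }f^j\text{ and }g\text{ are analytic near }0.
\end{equation}
Put
\[
v(\tau)=e^{\tau\psi(\Lambda)}u(\tau),\qquad v_q=\dq v,\qquad\mathcal R(\tau)=e^{\tau\psi(\Lambda)}(f^1,\dots,f^n,g)(u(\tau)).
\]
In this subsection all constants are independent of $\psi$, $T$ and $u$.

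\begin{prop}\label{high}
There are $q_0\ge0$ and $\delta_1>0$ with the following property. If $\|v\|_\X\le\delta_1$ on $[0,T]$, then $\mathcal Y=\sum_{q\ge q_0}2^{q\sigma_c}\|v_q\|_{L^2}$ satisfies
\begin{equation}\label{H}
\mathcal Y(\tau)\le Ce^{-c\tau}\mathcal Y(0)+C\int_0^\tau e^{-c(\tau-\tau')}\big(\|v\|_\X+\Gamma(\tau'\psi)\|v\|_{\sigma_c}\big)\|v\|_{\sigma_c}\,d\tau'.
\end{equation}
\end{prop}

\begin{proof}
Let $a^j=Df^j(u)$ and $m=e^{\tau\psi}$. Then
\[
\partial_\tau v_q+\sum_j(A^j+a^j)\partial_jv_q+Lv_q=\psi(\Lambda)v_q+R_q,\qquad R_q=\dq m\,g(u)-\sum_j[\dq m,a^j]\partial_ju.
\]
Apply Lemma \ref{K} to $X=A(\omega)$ and $Y=L$, with $\gamma'<\theta<\gamma$. Let $\widetilde K$ be the Fourier multiplier with Hermitian symbol $-i|\xi|^{-1}K(\xi/|\xi|)$. As in \cite{CD}, we combine it with the variable symmetrizer:
\[
\mathcal L_q^2=(S(u)v_q,v_q)_{L^2}+(\widetilde Kv_q,v_q)_{L^2}=\big(1+O(\delta_1+2^{-q})\big)\|v_q\|_{L^2}^2.
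\]
By the equation, $\|u\|_{W^{1,\infty}}+\|u_t\|_{L^\infty}\le C\delta_1$. We compute $\frac12\frac d{d\tau}\mathcal L_q^2$ term by term.
\begin{itemize}
\item By (H2) and integration by parts, the terms with $\partial_\tau S(u)$ and $S(u)(A^j+a^j)\partial_jv_q$ are $O(\delta_1)\|v_q\|_{L^2}^2$. So is the term with $\widetilde K(a^j\partial_jv_q)$, because $\widetilde K$ has order $-1$.
\item The terms with $Lv_q$ and $\widetilde KA^j\partial_jv_q$ give minus the quadratic form of the symbol $L+\frac12(KA-AK)\ge\theta I$, up to $O(\delta_1+2^{-q})\|v_q\|_{L^2}^2$.
\item The term with $\psi(\Lambda)v_q$ is at most $(\gamma'+C(\delta_1+2^{-q}))\|v_q\|_{L^2}^2$.
\end{itemize}
For $\delta_1$ small and $q\ge q_0$ large we obtain $\frac d{d\tau}\mathcal L_q^2+2c\mathcal L_q^2\le C\|R_q\|_{L^2}\mathcal L_q$. By \eqref{p2}, \eqref{alt} and Lemma \ref{comp},
\[
\sum_q2^{q\sigma_c}\|R_q\|_{L^2}\le C\big(\|v\|_{n/2}+(1+\Gamma(\tau\psi))\|v\|_{\sigma_c}\big)\|v\|_{\sigma_c}.
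\]
Integration in time and summation over $q\ge q_0$ give \eqref{H}.
\end{proof}

Let $R=2^{q_0+1}$, so that $\|v\|_\sigma\le\|\chi_{<R}v\|_\sigma+C\mathcal Y$ for $0\le\sigma\le\sigma_c$. To treat the low frequencies, suppose that $\psi(\rho)\le b\rho$ with $0\le b\le b_0$, and put
\[
\kappa=\frac{b^2}{4\mu'},\qquad\text{so that}\qquad\psi(|\xi|)\le\kappa+\mu'|\xi|^2.
\]
We use Lemma \ref{semi} with a constant between $\mu'$ and $\mu$, and choose $b_0R$ less than half of the rate $c$ in that lemma. Since $g=Qg$, Duhamel's formula gives, for $|\xi|<R$,
\begin{equation}\label{L}
\begin{split}
e^{-\kappa\tau}|\hat v(\tau,\xi)|\le{}&Ce^{-c|\xi|^2\tau}|P\hat u(0,\xi)|+C\mathcal G(\tau,\xi)|\hat u(0,\xi)|\\
&+C\int_0^\tau\mathcal G(\tau-\tau',\xi)e^{-\kappa\tau'}|\widehat{\mathcal R}(\tau',\xi)|\,d\tau',
\end{split}
\end{equation}
where $\mathcal G(\tau,\xi)=\mathbf 1_{|\xi|<R}(|\xi|e^{-c|\xi|^2\tau}+e^{-c\tau})$. Recall that $\sum_{q\le q_0+1}2^{qa}e^{-c4^q\tau}\le C_a\jt\tau^{-a/2}$ for $a>0$. It follows that, for $0\le\sigma\le\sigma'\le\sigma_c$,
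\begin{equation}\label{G}
\|\mathcal G(\tau,D)w\|_{\sigma'}\le C\min\Big\{\jt\tau^{-\frac{1+\sigma'-\sigma}2}\|w\|_\sigma,\ \jt\tau^{-\frac{\sigma_c+\sigma'}2}\|w\|_{L^1}\Big\}.
\end{equation}

\begin{prop}\label{window}
There is $\delta>0$ with the following property. Let $\psi(\rho)\le\min\{b\rho,\gamma'\}$ with $b\le b_0$, and assume \eqref{alt}. If
\begin{equation}\label{Re}
\jt T^{1/2}e^{\kappa T}\|u(0)\|_\X\le\delta,
\end{equation}
then $\|e^{T\psi(\Lambda)}u(T)\|_\X\le Ce^{\kappa T}\|u(0)\|_\X$.
\end{prop}

\begin{proof}
Set
\[
\mathcal E(\tau)=\sup_{\tau'\le\tau}e^{-\kappa\tau'}\big(\|v(\tau')\|_{n/2}+\jt{\tau'}^{1/2}\|v(\tau')\|_{\sigma_c}\big),\qquad\mathcal N=\jt T^{1/2}e^{\kappa T}\mathcal E.
\]
These functions are finite and continuous because $\psi$ is bounded. We work on an interval $[0,\tau]$ on which $\mathcal N\le\delta_1$. Since $\Gamma(\tau\psi)\le\gamma\tau$, we have there
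\[
\|v\|_\X\le\jt T^{-1/2}\mathcal N,\qquad\Gamma(\tau\psi)\|v\|_{\sigma_c}\le\gamma\mathcal N.
\]
Hence \eqref{H} gives $e^{-\kappa\tau}\mathcal Y(\tau)\le C\jt\tau^{-1/2}(\mathcal E(0)+\mathcal N\mathcal E)$.

By \eqref{c2}, $\|\mathcal R\|_\sigma\le C\jt T^{-1/2}\mathcal N\|v\|_\sigma$ for $\sigma\in\{n/2,\sigma_c\}$. So \eqref{L} and \eqref{G} yield
\begin{align*}
e^{-\kappa\tau}\|\chi_{<R}v\|_{n/2}&\le C\mathcal E(0)+C\jt T^{-1/2}\mathcal N\mathcal E\int_0^\tau\jt{\tau-\tau'}^{-1/2}d\tau',\\
e^{-\kappa\tau}\|\chi_{<R}v\|_{\sigma_c}&\le C\jt\tau^{-1/2}\mathcal E(0)+C\jt T^{-1/2}\mathcal N\mathcal E\int_0^\tau\jt{\tau-\tau'}^{-1/2}\jt{\tau'}^{-1/2}d\tau'.
\end{align*}
The first integral is at most $2\jt T^{1/2}$, and the second is bounded. Thus $\mathcal E\le C\mathcal E(0)+C\mathcal N\mathcal E$, and therefore $\mathcal N\le C\delta+C\mathcal N^2$. For small $\delta$, continuity gives $\mathcal N\le C\delta$ on $[0,T]$. It follows that $\mathcal E(T)\le C\mathcal E(0)$.
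\end{proof}

\section{Decay estimates for the nonlinear system}\label{s5}
\subsection{The basic rate}
We begin with the rates up to order $\sigma_c$. The argument is the time-weighted Duhamel method of \cite{XK2}, followed by an iteration as in \textsc{Wiegner} \cite{W}. We include it because of our range of parameters.

\begin{prop}\label{base}
Under \eqref{range}--\eqref{data} with $\delta_0$ small, the solution is global, $\|u(t)\|_\X\le C\delta_0$, and
\[
\|u(t)\|_\ell\le CE_0\jt t^{-\frac{s+\ell}2}\qquad(0\le\ell\le\sigma_c).
\]
\end{prop}

\begin{proof}
We use Section \ref{s4} with $\psi=0$. Let $(a,\sigma)$ be either the critical pair $(1-\frac n2,\frac{n-1}2)$, or a pair $(a,0)$ with $0<a\le s$. For $t<T^*$ define
\begin{align*}
\mathcal E_{a,\sigma}(t)&=\sup_{\tau\le t}\Big(\jt\tau^{\frac{a+\sigma}2}\|u(\tau)\|_\sigma+\jt\tau^{\frac{a+\sigma_c}2}\|u(\tau)\|_{\sigma_c}\Big),\\
d_{a,\sigma}&=\|u_0\|_\sigma+\|u_0\|_{\sigma_c}+\|Pu_0\|_{\dot B^{-a}_{2,\infty}}+\|u_0\|_{\dot B^{1-a}_{2,\infty}}.
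\end{align*}
By interpolation, $d_{a,\sigma}\le C\delta_0$ for the critical pair, and $d_{a,0}\le CE_0$. Let $\mathcal N$ denote $\mathcal E_{a,\sigma}$ for the critical pair. Interpolation also gives $\|u(\tau)\|_\X\le C\mathcal N\jt\tau^{-1/2}$. While $\mathcal N$ is small, \eqref{c2} thus implies, for $\sigma'\in\{\sigma,\sigma_c\}$,
\[
\|\mathcal R(\tau)\|_{\sigma'}\le C\mathcal N\jt\tau^{-1/2}\|u(\tau)\|_{\sigma'},\qquad\text{and clearly}\qquad\|\mathcal R(\tau)\|_{L^1}\le C\|u(\tau)\|_0^2.
\]

We estimate $\jt\tau^{(a+\sigma')/2}\|u(\tau)\|_{\sigma'}$ by \eqref{H} and \eqref{L}. The terms containing the data contribute $C_ad_{a,\sigma}$, because $a+\sigma>0$. The integral in \eqref{H}, and the part $\tau'\ge\tau/2$ of the integral in \eqref{L}, contribute $C\mathcal N\mathcal E_{a,\sigma}$. On the part $\tau'\le\tau/2$ we may use either bound in \eqref{G}. If $a+\sigma\le\frac78$, the first bound gives the contribution
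\[
C\mathcal N\mathcal E_{a,\sigma}\,\jt\tau^{\frac{a+\sigma-1}2}\int_0^\tau\jt{\tau'}^{-\frac{1+a+\sigma}2}d\tau'\le C\mathcal N\mathcal E_{a,\sigma}.
\]
The second bound applies for all $a$. We have proved
\begin{align}
\mathcal E_{a,\sigma}&\le C_ad_{a,\sigma}+C\mathcal N\mathcal E_{a,\sigma}\qquad\text{if }a+\sigma\le\tfrac78,\label{b1}\\
\mathcal E_{a,0}&\le C_aE_0+C\mathcal N\mathcal E_{a,0}+C\sup_{\tau\le t}\jt\tau^{\frac{a-\sigma_c}2}\int_0^\tau\|u\|_0^2\,d\tau'.\label{b2}
\end{align}

For the critical pair $a+\sigma=\frac12$, so \eqref{b1} and continuity give $\mathcal N\le C\delta_0$. By Theorem \ref{exist} the solution is global. The terms containing $\mathcal N$ can now be absorbed. By \eqref{b1}, $\mathcal E_{a,0}\le CE_0$ for $a=\min\{s,\frac78\}$. If $s>\frac78$, then $\int_0^\tau\|u\|_0^2\le CE_0^2\jt\tau^{1/8}$. As $\sigma_c\ge\frac32$, \eqref{b2} gives $\mathcal E_{a,0}\le CE_0$ for $a=\min\{s,\frac54\}$. If $s>\frac54$, the integral is therefore bounded, and \eqref{b2} applies with $a=s\le\sigma_c$. Interpolation completes the proof.
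\end{proof}

In particular, $u$ satisfies
\begin{equation}\label{D}
\|u(t)\|_\X\le E\jt t^{-\alpha},\qquad\alpha\ge\tfrac12,
\end{equation}
with $E=CE_0$ and $\alpha=\frac s2+\frac n4=\frac12+\beta$. The next proposition and the proof of Theorem \ref{ana} use only \eqref{D}. They require neither small data nor finite energy.

\subsection{Derivatives of every order}
\begin{prop}\label{transfer}
Let $u\in C([0,\infty);\X)$ solve \eqref{N} and satisfy \eqref{D}. There is a function $\lambda(t)\ge1$ such that, for all $l\ge0$ and $\gamma'<\gamma$,
\[
\|\chi_{<\lambda(t)}u(t)\|_{n/2+l}\le C_lE\jt t^{-\alpha-l/2},\qquad\|\chi_{\ge\lambda(t)}u(t)\|_\X\le C_{\gamma'}Ee^{-\gamma't}.
\]
The constants may depend on an upper bound for $E$.
\end{prop}

\begin{proof}
\textit{Step 1.} We claim that, for $k\in\mathbb N$ and $0<\gamma'<\gamma$,
\begin{equation}\label{t1}
\|\chi_{\ge\lambda}u(t)\|_\X\le C_{k,\gamma'}E\big(\lambda^{-k}+e^{-\gamma't}\big)\qquad(\lambda\ge1,\ t\ge0).
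\end{equation}
Let $t_0$ be large. For $t\le t_0$ the claim is trivial. For $t>t_0$, apply Proposition \ref{high} to $u(t_0+\cdot)$ with
\[
T=t-t_0,\qquad\psi(\rho)=\min\{kT^{-1}\log(1+\rho),\gamma'\}.
\]
Here $\Gamma(T\psi)\le k$, and the weight is at most $(1+R)^k$ for $|\xi|<R$. So $\mathcal E(\tau)=\sup_{[0,\tau]}\|v\|_\X$ satisfies $\mathcal E\le CE\jt{t_0}^{-\alpha}+C\mathcal E^2$ as long as $\mathcal E\le\delta_1$. If $t_0$ is large enough, independently of $t$, continuity gives $\|v(T)\|_\X\le CE$. At time $T$ the weight is $\min\{(1+|\xi|)^k,e^{\gamma'(t-t_0)}\}$, and \eqref{t1} follows.

\textit{Step 2.} Fix $k\in\mathbb N$. We apply Proposition \ref{window} on $[t-T,t]$ with $\mu'=\mu/2$, $\gamma'=\gamma/2$ and
\[
T=\theta t\quad(0<\theta\le\tfrac12),\qquad\psi(\rho)=\min\{kT^{-1}\log(1+\sqrt T\rho),\gamma/2\},\qquad b=k/\sqrt T.
\]
Then $\Gamma(T\psi)\le k$ and $\kappa T=k^2/(2\mu)$. Since $\alpha\ge\frac12$, the left side of \eqref{Re} is at most $C_kE(\jt{\theta t}/\jt t)^{1/2}$. Hence \eqref{Re} and $b\le b_0$ hold if $\theta$ is small and $t$ is large. We obtain
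\[
\big\|\min\{(1+\sqrt{\theta t}\,\Lambda)^k,e^{\gamma\theta t/2}\}\,u(t)\big\|_{n/2}\le CE\jt t^{-\alpha}.
\]
Consequently, for $0\le l\le k$, $\lambda\ge1$ and large $t$,
\begin{equation}\label{t2}
\|\chi_{<\lambda}u(t)\|_{n/2+l}\le CE\jt t^{-\alpha}\big(t^{-l/2}+\lambda^le^{-\gamma\theta t/2}\big).
\end{equation}

\textit{Step 3.} Let $C_k$ be the constant in \eqref{t1} for $\gamma'=\gamma_k:=\gamma k/(k+1)$. We may assume that $C_k$ increases to infinity. Put
\[
k(t)=\max\{k\ge1:C_k\le C_1\jt t\},\qquad\lambda(t)=e^{\gamma t/k(t)}.
\]
Then $k(t)\to\infty$, and \eqref{t1} gives $\|\chi_{\ge\lambda(t)}u(t)\|_\X\le2C_1E\jt te^{-\gamma_{k(t)}t}$. This proves the second assertion. Since $\lambda(t)=e^{o(t)}$, the first assertion follows from \eqref{t2} for large $t$. For bounded $t$ it holds because $\lambda(t)$ is then bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
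Put $u^\flat=\chi_{<\lambda(t)}u$ and $u^\sharp=\chi_{\ge\lambda(t)}u$. Propositions \ref{base} and \ref{transfer} give \eqref{m1}. They also give \eqref{m3}, since $\lambda(t)\ge1$.

Let $h(u)=O(|u|^2)$ be smooth. By \eqref{c2} with $m=1$ and the inequality $2s+n\ge2$,
\begin{equation}\label{q1}
\|h(u^\flat)\|_\ell\le C\|u^\flat\|_{n/2}\|u^\flat\|_\ell\le CE_0\jt t^{-\frac{s+\ell+1}2}.
\end{equation}
Moreover $h(u)-h(u^\flat)=\tilde h(u^\flat,u^\sharp)u^\sharp$ with $\tilde h$ smooth and $\tilde h(0)=0$. So \eqref{p1} and \eqref{c1} give
\begin{equation}\label{q2}
\|h(u)-h(u^\flat)\|_{B^{\sigma_c}_{2,1}}\le C\|u^\sharp\|_{B^{\sigma_c}_{2,1}}\le CE_0e^{-\gamma t/2}.
\end{equation}

A dissipative quantity has the form $\Theta(u)=D\Theta(0)Qu+h(u)$. By \eqref{q1}, it suffices to prove \eqref{m2} for $Qu^\flat$. The bound $\|\chi_{\ge1}u^\flat\|_\ell\le C\|u^\flat\|_{\ell+1}$ handles the frequencies above $1$. The remaining part $w=Q\chi_{<1}u^\flat=Q\chi_{<1}u$ solves
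\[
w_t+Lw=Q\chi_{<1}\Big(g(u)-\sum_j\partial_j\big(A^ju^\flat+f^j(u)\big)\Big).
\]
By \eqref{m1}, \eqref{q1} and \eqref{q2}, the right side has $\|\cdot\|_\ell$ norm at most $CE_0\jt t^{-(s+\ell+1)/2}$. Since $L$ is positive definite on the range of $Q$, the same bound holds for $w$. This proves \eqref{m2}.

The first estimate in the corollary follows from \eqref{m1}--\eqref{m3} and \eqref{q2}. The second follows from \eqref{m3} and \eqref{m1} with $\ell$ large.
\end{proof}

\subsection{Analytic nonlinearities}
\begin{proof}[Proof of Theorem \ref{ana}]
The weights are bounded by $e^{Ct}$, so we may assume that $t$ is large.

(i) Let $\theta=\sqrt{1-\eps}$. We apply Proposition \ref{window} on $[t-T,t]$ with
\[
T=\theta t,\qquad\mu'=\theta\mu,\qquad\gamma'=\theta\gamma,\qquad b=r/T,\qquad\psi(\rho)=\min\{b\rho,\gamma'\}.
\]
Then $T\psi(\rho)=\min\{r\rho,(1-\eps)\gamma t\}$. Also $b\le r_*(t)/T\to0$, and
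\[
\kappa T=\frac{r^2}{4(1-\eps)\mu t}\le(1-\eps)\beta\log t.
\]
By \eqref{D}, $\|u(t-T)\|_\X\le C_\eps E_0t^{-1/2-\beta}$. The left side of \eqref{Re} is therefore at most $C_\eps E_0t^{-\eps\beta}$, which tends to $0$. The conclusion of Proposition \ref{window} is \eqref{a1}. The choice $r=(1-\eps)r_*(t)$ gives \eqref{a2}.

(ii) Repeat Step 2 of the proof of Proposition \ref{transfer} with $\psi(\rho)=\min\{\rho/\sqrt T,\gamma/2\}$, using the second alternative in \eqref{alt}.
\end{proof}

\section{Optimality}\label{s6}
We now prove the four parts of Theorem \ref{opt}.

\subsection{The exponential rate}
Choose $\omega$ and an eigenprojection $\Pi_a$ of $A(\omega)$ at which the minimum defining $\gamma$ is attained. Then $\gamma$ is an eigenvalue of $\Pi_aL\Pi_a$ on the range of $\Pi_a$. By first-order perturbation theory \cite[Section II.2.3]{Ka}, $\Phi(2^q\omega)$ has an eigenvalue with real part $\nu_q\to\gamma$ as $q\to\infty$.

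Let $\hat w_q$ be a corresponding eigenvector on a small ball around $2^q\omega$, its conjugate on the opposite ball, and zero elsewhere. Then $w_q$ is real, and we normalize it in $L^2$. If the balls are small enough, then $\|e^{-t\Phi(D)}w_q\|_{L^2}\ge\frac12e^{-\nu_qt}$ for $0\le t\le q^2$. Take $u_0=\eps\sum_{q\ge1}q^{-2}2^{-q\sigma_c}w_q$, which has $E_0\le C\eps$.

A decomposition as in part (i) would give, for every $\ell$,
\[
\tfrac\eps2\,q^{-2}2^{-q\sigma_c}e^{-\nu_qt}\le C_\ell2^{-q\ell}+Ce^{-\gamma't}\qquad(0\le t\le q^2).
\]
Put $t=bq$ with $b(\gamma'-\gamma)>\sigma_c\log2$, and choose $\ell$ with $(\ell-\sigma_c)\log2>b\gamma$. Letting $q\to\infty$ gives a contradiction. This proves (i).

\subsection{The stretched exponential rate}\label{ss}
We use a discrete BGK model (see \cite{Bo} for such models and their entropies). The unknowns $u_p$ are indexed by the $2n$ velocities $p\in\{\pm e_1,\dots,\pm e_n\}$, and $[\,\cdot\,]$ denotes the average over $p$. The system is
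\begin{equation}\label{BGK}
\partial_tu_p+p\cdot\nabla u_p=M_p(\varrho)-u_p,\qquad\varrho=[u],\qquad M_p(\varrho)=\varrho+p_1\varrho^2.
\end{equation}
Write $\mathbf 1=(1)_p$ and $\mathbf p=(p_1)_p$. Then $\mathcal M=\R\mathbf 1$.

Near $0$, the function $\eta=\sum_p\int_0^{u_p}M_p^{-1}$ is an entropy. Condition (a) of Definition \ref{ent} is clear, and (b) follows from $[M(\varrho)]=\varrho$. At an equilibrium, $DG(D^2\eta)^{-1}$ has entries $\frac1{2n}M_p'M_{p'}'-\delta_{pp'}M_p'$. Since $[M']=1$, the Cauchy--Schwarz inequality gives (c). The system has the form \eqref{N} with $f^j=0$, $L=Q$ and $g=\varrho^2\mathbf p$. It satisfies [SK], and $\mu=1/n$.

A dilation of $x$ changes $\lambda$ and $\mu$ but preserves $\lambda r_*(t)$. So it suffices to treat one small value of $\lambda$. We first find a lower bound for a complex solution, by a positivity argument in the manner of \textsc{Montgomery-Smith} \cite{MS}. We then transfer it to real solutions by subharmonicity.

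\medskip\noindent\textit{Step 1: positivity of the kernels.} For small $\xi$, the matrix $\Phi(\xi)$ has one eigenvalue near $0$. By \eqref{slow} it is $\nu(\xi)=\mu|\xi|^2+O(|\xi|^3)$. Put
\[
\mathcal K_0(t,\xi)=[e^{-t\Phi(\xi)}\mathbf 1],\qquad\mathcal K_1(t,\xi)=i[e^{-t\Phi(\xi)}\mathbf p].
\]
The reflection $p\mapsto-p$ transforms $\Phi$ into its complex conjugate, fixes $\mathbf 1$, and reverses $\mathbf p$. Hence $\nu$, $\mathcal K_0$ and $\mathcal K_1$ are real. Expanding $e^{-t\Phi}$ around $e^{-tQ}$ gives
\begin{equation}\label{k1}
\mathcal K_0=1+O(t|\xi|),\qquad\mathcal K_1=\tfrac1n\xi_1(1-e^{-t})+O(t^2|\xi|^2).
\end{equation}
On the other hand, $e^{-t\Phi}=e^{-t\nu}\Pi+e^{-t\Phi}(I-\Pi)$. The last term equals $e^{-t}Q$ at $\xi=0$, and its $\xi$-gradient is $O(e^{-t/2})$ by Cauchy's formula. Therefore
\begin{equation}\label{k2}
\mathcal K_0=(1+O(|\xi|))e^{-t\nu}+O(|\xi|e^{-t/2}),\qquad\mathcal K_1=\big(\tfrac1n\xi_1+O(|\xi|^2)\big)e^{-t\nu}+O(|\xi|e^{-t/2}).
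\end{equation}
Here the linear term $\xi_1/n$ is identified by comparing gradients at $\xi=0$ with \eqref{k1} as $t\to\infty$.

Let $\mathcal C$ be the convex cone $\{|\xi|\le2\xi_1\}$, and let $\mathcal C_*=\mathcal C\cap\{\xi_1\le\lambda_*\}$ with $\lambda_*\le1$ small. We use \eqref{k2} for $t$ beyond a large constant, and \eqref{k1} for the remaining $t$. This gives
\begin{equation}\label{pos}
\mathcal K_0\ge\tfrac12e^{-t\nu},\qquad\mathcal K_1\ge c\,\xi_1\min\{t,1\}e^{-t\nu}\qquad(\xi\in\mathcal C_*,\ t\ge0).
\end{equation}
We fix $\lambda=\lambda_*/2$.

\medskip\noindent\textit{Step 2: a holomorphic family of solutions.} Let $a_0=\eps|\xi|^{s-n/2}\mathbf 1_{\mathcal C_*}$, and define $w$ by $\hat w=ia_0$. For $z\in\mathbb C$ with $|z|<2$, let $u^z$ solve \eqref{BGK} with data
\[
u_0^z=(\mathrm{Re}\,w+z\,\mathrm{Im}\,w)\mathbf 1.
\]
These data have $E_0\le C\eps$, and they are real when $z$ is real. The real and imaginary parts of $u^z$ solve a semilinear system of the form \eqref{N}. It satisfies (H1), (H2) with $S=I$, and [SK], with the same $\mu$ and $\gamma$. Picard iteration in the algebra $B^{\sigma_c}_{2,1}$ gives local solutions which are holomorphic in $z$. For small $\eps$, the estimates of Section \ref{s5} show that they are global and satisfy the bounds of Theorem \ref{ana} uniformly in $z$.

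\medskip\noindent\textit{Step 3: a lower bound for $z=i$.} In this case $u_0^z=w\mathbf 1$, and the Fourier support of the solution stays in $\mathcal C$. Writing $\hat\varrho=ia$, we have
\begin{equation}\label{volt}
a(t,\xi)=\mathcal K_0(t,\xi)a_0(\xi)+\int_0^t\mathcal K_1(t-\tau,\xi)\,(a*a)(\tau,\xi)\,d\tau.
\end{equation}
If a sum of two points of $\mathcal C$ lies in $\mathcal C_*$, then both points do. So \eqref{volt} is a closed Volterra equation in $L^1(\mathcal C_*)$. By \eqref{pos}, Picard iteration on successive short intervals shows that $a\ge0$ on $\mathcal C_*$.

Let $k$ be a large integer and $0<\varsigma\le\frac12$. For $0\le j\le k$ put $\lambda_j=2^{j-k}\lambda$, and let $D_j$ be the ball with centre $(1+\varsigma)\lambda_je_1$ and radius $\varsigma\lambda_j$. Then $D_j\subset\mathcal C_*$ and $D_j+D_j=D_{j+1}$. On $D_j$ we have $\lambda_j\le\xi_1\le|\xi|\le(1+2\varsigma)\lambda_j$. Set
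\[
I_j(t)=\lambda_j^{-1}\int_{D_j}a(t,\xi)\,d\xi,\qquad\text{so that}\qquad\int_{D_{j+1}}a*a\,d\xi\ge\lambda_j^2I_j^2.
\]
We integrate \eqref{volt} over $D_{j+1}$ and keep only the times with $\lambda_j^{-2}\le t-\tau\le2\lambda_j^{-2}$. By \eqref{pos},
\[
I_{j+1}(t)\ge c_0\min_{t-2\lambda_j^{-2}\le\tau\le t}I_j(\tau)^2\qquad(t\ge2\lambda_j^{-2}),
\]
with $c_0>0$ independent of $j$, $k$ and $\varsigma$. Since $\sum_j2\lambda_j^{-2}\le3\lambda_0^{-2}$, iteration gives
\[
c_0I_k(t)\ge\Big(c_0\min_{[0,t]}I_0\Big)^{2^k}\qquad(t\ge3\lambda_0^{-2}).
\]
The first term of \eqref{volt} gives $\min_{[0,t]}I_0\ge c\,\eps\varsigma^n\lambda_0^{2\beta}\exp(-t\max_{D_0}\nu)$, because $s+\frac n2-1=2\beta$. Finally, $\|\chi_{\ge\lambda}u^i\|_{L^2}\ge cI_k$ by the Cauchy--Schwarz inequality.

If $\beta>0$, take $\varsigma=1/k$ and $t_k=\frac{2\beta}\mu\lambda_0^{-2}\log(1/\lambda_0)$. As $k\to\infty$,
\[
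\log\min_{[0,t_k]}I_0\ge-(4\beta+o(1))\log(1/\lambda_0),\qquad r_*(t_k)=(4\beta+o(1))\lambda_0^{-1}\log(1/\lambda_0).
\]
Since $2^k=\lambda/\lambda_0$, we conclude that
\begin{equation}\label{low}
\log\|\chi_{\ge\lambda}u^i(t_k)\|_{L^2}\ge-(1+o(1))\lambda r_*(t_k).
\end{equation}
If $\beta=0$, take $\varsigma=\frac12$ and $t_k=3\lambda_0^{-2}$. The left side of \eqref{low} is then at least $-C\sqrt{t_k}$.

\medskip\noindent\textit{Step 4: real solutions.} Let $\beta>0$. The functions
\[
\Psi_k(z)=\frac{\log\|\chi_{\ge\lambda}u^z(t_k)\|_{L^2}}{\lambda r_*(t_k)}
\]
are subharmonic in $\{|z|<2\}$. By Step 2, $\Psi_k\le-1+o(1)$ uniformly in $z$. By \eqref{low}, $\Psi_k(i)\ge-1-o(1)$.

Let $\varpi$ be the harmonic measure of the half-disc $\{|z|<\frac32,\ \mathrm{Im}\,z>0\}$ at the point $i$. Then $\Psi_k(i)\le\int\Psi_k\,d\varpi$, and Fatou's lemma gives $\int\limsup_k\Psi_k\,d\varpi\ge-1$. Hence $\limsup_k\Psi_k=-1$ at $\varpi$-almost every point. The real diameter has positive measure, so this holds for some real $z$. Together with \eqref{a2}, this proves (ii) for $\beta>0$.

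For $\beta=0$ we divide by $\sqrt{t_k}$ instead. The same argument shows that $\limsup_k\Psi_k>-\infty$ almost everywhere.

\subsection{Smooth nonlinearities}
Delete the quadratic term in \eqref{BGK}, and add an unknown $u_*$ with
\[
\partial_tu_*=h(w)-u_*,\qquad w=[p_1u_p],\qquad u_*(0)=0.
\]
Here $h$ belongs to the Fr\'echet space $\mathcal H=\{h\in C^\infty([-1,1]):h(0)=h'(0)=0\}$. The function $\frac12(|u|^2+u_*^2)$ is an entropy, and [SK] holds. For the first $2n$ components we take the real solution
\[
\hat u(t,\xi)=\eps\varphi_0(\xi)|\xi|^2e^{-t\nu(\xi)}\Pi(\xi)\mathbf 1,
\]
where $\varphi_0\in C_c^\infty$ is real and even, has small support, and equals $1$ near $0$. Then $E_0\le C\eps$.

The formula for $Z$ in the proof of Lemma \ref{semi} gives
$\hat w=\eps\varphi_0|\xi|^2(-i\xi_1/n+O(|\xi|^2))e^{-t\nu}$.
Put $d=(n+3)/2$. As $t\to\infty$, the function $W_t(y)=t^dw(t,\sqrt t\,y)$ converges in every $H^k$ to a nonzero Schwartz function $W$. Also $\|w(t)\|_{L^\infty}\le Ct^{-d}$ and $\|w_t(t)\|_{L^2}\le Ct^{n/4-d-1}$.

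Fix a large $t$, let $\varkappa=t^{3/4}$, and take $h(w)=w^2\exp(i\varkappa t^dw)$. For $t/2\le\tau\le t$ we have $\|\partial_\tau h(w(\tau))\|_{L^2}\le Ct^{n/4-2d-1/4}$. Since $u_*(t)=\int_0^te^{-(t-\tau)}h(w(\tau))\,d\tau$, it follows that
\[
t^{2d}u_*(t,\sqrt t\,y)=W_t^2e^{i\varkappa W_t}+O_{L^2}(t^{-1/4}).
\]
We pair the main term with $\phi=\varkappa^{-1}\partial_1(e^{i\varkappa W_t}\partial_1W_t)$. This function is bounded in $L^2$, and $\|\chi_{<\sqrt t}\,\phi\|_{L^2}\le Ct^{-1/4}$. The modulus of the pairing tends to $\int W^2(\partial_1W)^2>0$. Therefore
\[
\|\chi_{\ge1}u_*(t)\|_{L^2}\ge c\,t^{n/4-2d},\qquad\text{while}\qquad\|h\|_{C^k}\le C_kt^{(d+1)k}\quad\text{for all }k.
\]
The same is true for the real or the imaginary part of $h$.

Thus the continuous linear maps $h\mapsto\chi_{\ge1}u_*(t)/\vartheta(t)$, $t\in\mathbb N$, are not equicontinuous from $\mathcal H$ to $L^2$. By the Banach--Steinhaus theorem, they are unbounded at every $h$ in a residual set. We choose $h$ in the intersection of these sets along a sequence $\eps\to0$. This proves (iii).

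\subsection{The one-dimensional threshold}
For $n=1$, system \eqref{BGK} reads
\[
\varrho_t+w_x=0,\qquad w_t+\varrho_x=\varrho^2-w.
\]
Let $a=s+\frac12\in(\frac12,1)$, and take $\varrho_0=-\eps x(1+x^2)^{-(1+a)/2}$ and $w_0=0$. These data lie in every $H^k$ and in $L^{1/a,\infty}\hookrightarrow\dot B^{-s}_{2,\infty}$, with norms $O(\eps)$. The solution is global by Theorem \ref{exist}. It is smooth, and $\varrho$ is odd in $x$.

Suppose that $\|u(t)\|_{3/2}\le C\jt t^{-(s+3/2)/2}$. Then $|\varrho_x(t,0)|\le C\jt t^{-(1+a)/2}$. We derive a contradiction by the test function method \cite{MP}. For $R\ge1$ put $I(t)=-\int_0^\infty\varrho\,e^{-x/R}dx$. Then $I(0)\ge c\,\eps R^{1-a}$ and $I'(0)=0$. We use $\varrho_{tt}+\varrho_t=\varrho_{xx}-(\varrho^2)_x$, the condition $\varrho(t,0)=0$, and the Cauchy--Schwarz inequality to get
\[
I''+I'=\varrho_x(t,0)+R^{-2}I+R^{-1}\int_0^\infty\varrho^2e^{-x/R}dx\ge\varrho_x(t,0)+R^{-2}(I+I^2).
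\]
Multiply by $\zeta=(1-t/T)^4$, where $1\le T\le R^2$, and integrate by parts on $[0,T]$. Completing the square in $I$ gives
\[
I(0)\le\int_0^T|\varrho_x(t,0)|\,dt+\frac{R^2}4\int_0^T\frac{(\zeta''-\zeta'-R^{-2}\zeta)^2}\zeta\,dt\le CT^{\frac{1-a}2}+C\frac{R^2}T.
\]
For $T=R^{(3+a)/2}$ the right side is $o(R^{1-a})$ as $R\to\infty$, which is a contradiction. This proves (iv) and completes the proof of Theorem \ref{opt}. \qed

\section{An application}\label{s7}
The damped compressible Euler equations are
\[
\rho_t+\nabla\cdot\mathbf m=0,\qquad\mathbf m_t+\nabla\cdot(\mathbf m\otimes\mathbf m/\rho)+\nabla p(\rho)=-\mathbf m.
\]
Near $(\bar\rho,0)$ with $\bar c^{\,2}=p'(\bar\rho)>0$, the physical energy is an entropy and [SK] holds \cite{XK1}. In the notation of Section \ref{s2},
\[
A(\omega)=\bar c\begin{pmatrix}0&\omega^\top\\ \omega&0\end{pmatrix},\qquad L=\begin{pmatrix}0&0\\0&I\end{pmatrix}.
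\]
The eigenvectors of $A(\omega)$ are $(1,\pm\omega)$ and $(0,y)$ with $y\perp\omega$. Hence $\gamma=\frac12$ and $\mu=\bar c^{\,2}$. The momentum $\mathbf m$ is a dissipative quantity. With $n=3$ and $s=\frac32$, Theorems \ref{main} and \ref{ana} give the following statement.

\begin{cor}
Let $(\rho_0-\bar\rho,\mathbf m_0)\in L^1(\R^3)$ be small in $B^{5/2}_{2,1}(\R^3)$. Then $(\rho-\bar\rho,\mathbf m)$ is the sum of a remainder which is $O(e^{-\gamma't})$ in $B^{5/2}_{2,1}$ for every $\gamma'<\frac12$, and a pair $(\rho^\flat,\mathbf m^\flat)$ with
\[
\|\nabla^k\rho^\flat(t)\|_{L^2}\le C_k\jt t^{-\frac34-\frac k2},\qquad\|\nabla^k\mathbf m^\flat(t)\|_{L^2}\le C_k\jt t^{-\frac54-\frac k2}\qquad(k=0,1,2,\dots).
\]
If $p$ is analytic near $\bar\rho$, then for all $\lambda>0$, $0<\eps<1$ and $t\ge1$,
\[
\|\chi_{\ge\lambda}(\rho-\bar\rho,\mathbf m)(t)\|_{B^{5/2}_{2,1}}\le C_{\lambda,\eps}\exp\big(-2(1-\eps)\,\bar c\,\lambda\sqrt{t\log t}\,\big).
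\]
\end{cor}

\end{document}
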